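\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dvol{dvol}
\DeclareMathOperator\End{End}
\DeclareMathOperator\osc{osc}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Solving Hermitian-Einstein equations on noncompact manifolds]
{A short proof of the solvability of Hermitian-Einstein equations on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

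\begin{abstract}
This paper gives a short proof of the theorem of Di Wu and Xi Zhang that a stable Hermitian holomorphic vector bundle over the complement of any closed subset of a compact complex manifold carries a Hermitian-Einstein metric. The semi-stable version is obtained at the same time. The proof rests on one differential inequality for $\log\det(t+h)$, and it produces the destabilizing subsheaf as a single limit of resolvents $t(t+h)^{-1}$. We also correct the sign of a hypothesis on the base metric: the theorem holds with the sign used in the original proof, and we give a counterexample for the sign printed in its statement.
\end{abstract}
\maketitle

\section{Introduction}
Let $(E,\db_E)$ be a holomorphic vector bundle of rank $r$ over a Hermitian manifold $(X,g)$ with fundamental form $\omega$. A Hermitian metric $H$ on $E$, with Chern curvature $F_H$, is called Hermitian-Einstein (HE) if
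\begin{equation}
\Phi_H:=\I\Lambda F_H-\frac{\tr\I\Lambda F_H}{r}\,\mathrm{id}_E=0.
\end{equation}
A family $\{H_\epsilon\}_{\epsilon>0}$ with $\sup_X|\Phi_{H_\epsilon}|_{H_\epsilon}\to0$ as $\epsilon\to0$ is called an approximate Hermitian-Einstein (AHE) structure. Over compact K\"ahler or Gauduchon manifolds, stable bundles carry HE metrics by the work of Narasimhan-Seshadri \cite{NS}, Donaldson \cite{Do85,Do87}, Uhlenbeck-Yau \cite{UY} and Li-Yau \cite{LY}, and semi-stable bundles carry AHE structures \cite{Ko,Ja,LZ,NZ}.

The noncompact theory was developed by Simpson \cite{Si}, whose assumptions cover Zariski open subsets of compact K\"ahler manifolds. Mochizuki \cite{Mo} allowed infinite volume, and Zhang-Zhang-Zhang \cite{ZZZ} treated Gauduchon metrics and semi-stable bundles. Wu-Zhang \cite{WZ} then showed that an arbitrary closed set can be removed from a compact manifold. Our purpose is to give a simpler proof of their existence theorem. Stability and compatibility are recalled in Section 2.

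\begin{theorem}[cf.\ Theorem 1.1 in \cite{WZ}]\label{thm1}
Let $M$ be a compact connected complex manifold of dimension $n$, let $\Sigma\subsetneq M$ be any closed subset, and put $X=M\setminus\Sigma$. Let $g$ be a Hermitian metric on $X$ which is uniformly equivalent to a Riemannian metric of $M$ and satisfies
\begin{equation}\label{sign}
\I\,\db\pa\,\omega^{n-1}\geq0.
\end{equation}
Let $(E,\db_E,K)$ be a Hermitian holomorphic vector bundle on $X$ with $|\Phi_K|\in L^\infty(X)$. If it is stable, then it has a HE metric compatible with $K$.
\end{theorem}

\begin{theorem}[cf.\ Theorem 1.2 in \cite{WZ}]\label{thm2}
In the same setting, if $(E,\db_E,K)$ is semi-stable, then it has an AHE structure compatible with $K$.
\end{theorem}

These statements differ from those of \cite{WZ} in one point. There \eqref{sign} is printed as $\I\pa\db\omega^{n-1}\geq0$, which is the opposite inequality. However, the integration by parts at the start of the proof of \cite[Theorem 1.2]{WZ} discards the term $-\int|\log h|^2\I\db\pa\omega^{n-1}$ as nonpositive, so the hypothesis used there is \eqref{sign}. Both inequalities hold for Gauduchon metrics. We do not prove the literal printed statements, because they are false.

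\begin{proposition}\label{counter}
Theorems \ref{thm1} and \ref{thm2} both fail if \eqref{sign} is replaced by $\I\pa\db\omega^{n-1}\geq0$.
\end{proposition}

Our proof keeps the usual framework. We solve the perturbed equation $\Phi_H+\epsilon\log h=0$ of \cite{UY}, where $h=K^{-1}H$, with Dirichlet data on compact pieces of $X$, as in \cite{Do92,Mo,ZZZ}. Following \cite{WZ}, we integrate by parts only on these pieces.

In \cite{WZ} the Dirichlet problem is solved by a heat flow, the gradient is bounded through a Bochner formula with torsion terms, and the mean value inequality comes from Moser iteration. After limits in the domain and in $\epsilon$, the analysis of \cite[Section 5]{Si} is invoked to show that a normalized limit of $\log h$ has constant eigenvalues, to build a filtration from it, and to find a destabilizing member of that filtration. The other standard route \cite{UY,LT} takes a limit of normalized powers $h^\sigma$ and then a second limit $\sigma\to0$. The recent proof of the compact case by Wang-Yang-Yau \cite{WYY} uses a different perturbation, together with a Bochner formula, Moser iteration and a construction adapted from \cite{UY}.

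We work instead with
\[
u_t=\log\det\frac{t+h}{t+1},\qquad q_t=t(t+h)^{-1}.
\]
A computation of a few lines gives
\[
\I\Lambda\pa\db u_t\ \geq\ \epsilon u_t-\big(\tr(q_t\Phi_K)-|\db_Eq_t|^2\big).
\]
The bracket is the Chern-Weil integrand of a subsheaf, with $q_t$ in place of the projection. If $h$ is large, averaging in $\log t$ gives a value of $t$ for which $q_t$ is nearly a projection. One weak limit then yields the destabilizing subsheaf and its degree, in the stable and semi-stable cases alike. The same inequality gives the $C^0$ bound for the Dirichlet problem and the $L^2$ bound on $\db_Eh$. The heat flow, the Bochner formula and the global Moser iteration are replaced by short maximum principle and rescaling arguments. Beyond linear elliptic theory, the only analytic result quoted in the proof is the local regularity theorem for weakly holomorphic subbundles, which is also quoted in \cite{Si,ZZZ,WZ}.

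Several ingredients are adapted from earlier work. Identity \eqref{identity} is the trace of the classical formula for the curvature of a sum of metrics, here $tK+H$. Rescaling was used for gradient estimates in \cite[Lemma 19]{Do85} and \cite[Lemma 6.4]{Si}, and interior estimates from a $C^0$ bound go back to Bando-Siu \cite{BS}. Averages of bounded subharmonic matrix functions were used for a Liouville theorem by Li-Li-Zhang \cite{LLZ}. Starting the continuity method by changing the reference metric is a device from \cite{LT}, and our barrier is built like the weight functions of Fursikov-Imanuvilov \cite{FI}. We have not found the construction of the subsheaf from $q_t$ in the literature.

\textbf{Organization of this paper.} Section 2 contains the definitions and three lemmas. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3. Section 4, which is not needed for them, proves Proposition \ref{counter}. The uniqueness and converse results of \cite[Section 4]{WZ} are not discussed.

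\section{Preliminaries}
We keep the notation of Theorem \ref{thm1}, but \eqref{sign} is not used in this section. Norms and adjoints refer to $K$ and $g$, and functions are integrated against $\dvol_g=\omega^n/n!$. Note that $\vol(X)<\infty$. We write
\[
L=\I\Lambda\pa\db
\]
and identify scalars with multiples of $\mathrm{id}_E$. For an $\End(E)$-valued $(1,0)$-form $\beta$ we have $|\beta|^2=|\beta^*|^2=\I\Lambda\tr(\beta\wedge\beta^*)$. A \emph{domain} is a compact submanifold $\Omega\subset X$ of full dimension with smooth boundary. It may be disconnected, and $\pa\Omega$ may be empty. Regular sublevel sets of a proper function exhaust $X$ by domains.

For a second metric $H=K(h\,\cdot,\cdot)$ we write $H=Kh$ and $h=K^{-1}H$. If $D_K=\pa_K+\db_E$ is the Chern connection of $K$, then
\begin{equation}\label{curv}
F_H=F_K+\db_E(h^{-1}\pa_Kh).
\end{equation}
When $\det h=1$ we have $\tr(h^{-1}\pa_Kh)=0$, so $\tr F_H=\tr F_K$ and $\Phi_H-\Phi_K=\I\Lambda\db_E(h^{-1}\pa_Kh)$. In this case we denote by $\nu$ the largest eigenvalue of $\log h$. It satisfies $0\leq\nu\leq|\log h|\leq2r\nu$.

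\begin{defn}
The metric $H$ is \emph{compatible} with $K$ if $\det h=1$, $|h|\in L^\infty(X)$ and $|\db_Eh|\in L^2(X)$. An AHE structure is compatible with $K$ if each of its members is.
\end{defn}

A saturated subsheaf $\mathcal S\subset\mathcal O(E)$ is a subbundle outside an analytic set of codimension at least two. Let $\pi$ be the orthogonal projection onto it, and set
\begin{equation}
\delta(\mathcal S)=\int_X\big(\tr(\pi\Phi_K)-|\db_E\pi|^2\big)\in[-\infty,\infty).
\end{equation}

\begin{defn}
The bundle $(E,\db_E,K)$ is \emph{stable} (resp.\ \emph{semi-stable}) if $\delta(\mathcal S)<0$ (resp.\ $\delta(\mathcal S)\leq0$) for every saturated subsheaf with $0<\rank\mathcal S<r$.
\end{defn}

This is the slope condition of \cite{Si,WZ}. Indeed, the Chern-Weil formula gives $\delta(\mathcal S)=\deg(\mathcal S,K)-\frac{\rank\mathcal S}{r}\deg(E,K)$ whenever the real number $\deg(E,K)=\int_X\tr\I\Lambda F_K$ is defined.

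The next theorem is often stated on compact K\"ahler manifolds, but both the assertion and its proof are local.

\begin{theorem}[Uhlenbeck-Yau \cite{UY}, see also \cite{Po}]\label{UYreg}
Let $\pi\in W^{1,2}_{\loc}(X,\End E)$ satisfy $\pi=\pi^*=\pi^2$ and $(1-\pi)\db_E\pi=0$ almost everywhere. Then $\pi$ agrees almost everywhere with the orthogonal projection onto a saturated coherent subsheaf of $\mathcal O(E)$.
\end{theorem}

Here is the computation on which the paper rests.

\begin{lemma}\label{key}
Suppose $\det h=1$ and $\Phi_H+\epsilon\log h=0$ with $\epsilon\geq0$. For $t\geq1$ put
\[
u_t=\log\det\frac{t+h}{t+1},\qquad q_t=t(t+h)^{-1},\qquad \beta_t=(1-q_t)^{-\frac12}(\pa_Kq_t)\,q_t^{-\frac12}.
\]
Then $0<q_t<1$, $|\db_Eq_t|=|\pa_Kq_t|\leq|\beta_t|$, and
\begin{gather}
\max\{0,\ \nu-\log t-r\log2\}\leq u_t\leq r\nu,\label{size}\\
Lu_t\geq|\beta_t|^2+\epsilon u_t-\tr(q_t\Phi_K).\label{main}
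\end{gather}
\end{lemma}

\begin{proof}
The first two assertions are clear. We drop the index $t$. Let $s_1,\dots,s_r$ be the eigenvalues of $\log h$. Then $\sum s_a=0$ and $u=\sum f(s_a)$, where $f(s)=\log\frac{t+e^s}{t+1}$. As $f$ is convex and $f(0)=0$, we have $sf'(0)\leq f(s)\leq sf'(s)$. Summing over the eigenvalues gives
\begin{equation}\label{convex}
0\leq u\leq\tr\big((1-q)\log h\big)=-\tr(q\log h).
\end{equation}
The rest of \eqref{size} follows from $-\log2\leq f(s_a)\leq\nu$ and $f(\nu)\geq\nu-\log(2t)$.

Since $\tr(h^{-1}\pa_Kh)=0$,
\begin{equation}\label{du}
\pa u=\tr\big((1-q)h^{-1}\pa_Kh\big)=-\tr(q\,h^{-1}\pa_Kh).
\end{equation}
From $h=t(q^{-1}-1)$ we get $h^{-1}\pa_Kh=-(1-q)^{-1}(\pa_Kq)q^{-1}$, and hence $\tr(\db_Eq\wedge h^{-1}\pa_Kh)=\tr(\beta\wedge\beta^*)$. Applying $-\I\Lambda\db$ to \eqref{du}, we find
\begin{equation}\label{identity}
Lu=|\beta|^2+\tr\big(q(\Phi_H-\Phi_K)\big).
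\end{equation}
Finally $\tr(q\Phi_H)=-\epsilon\tr(q\log h)\geq\epsilon u$ by \eqref{convex}.
\end{proof}

The second lemma reduces all local estimates to a $C^0$ bound.

\begin{lemma}\label{grad}
Let $H_j=Kh_j$ be smooth metrics over a domain $\Omega$, with $|\log h_j|$ and $|\Lambda F_{H_j}|$ uniformly bounded. Then $\{h_j\}$ is bounded in $C^1$ on compact subsets of $\Omega\setminus\pa\Omega$. If $h_j=1$ on $\pa\Omega$, it is bounded in $C^1(\Omega)$.
\end{lemma}

\begin{proof}
In holomorphic coordinates and a smooth unitary frame, \eqref{curv} shows that $h=h_j$ satisfies
\begin{equation}\label{local}
g^{a\bar b}\big(\pa_a\pa_{\bar b}h-(\pa_{\bar b}h)h^{-1}\pa_ah\big)=O(1+|dh|).
\end{equation}
Put $\sigma=1$ for the second assertion, which includes the case $\pa\Omega=\emptyset$, and $\sigma=\dist(\cdot,\pa\Omega)$ for the first. Let $x_j$ maximize $\sigma|D_Kh_j|$, and put $R_j=|D_Kh_j|(x_j)$. Then $|D_Kh_j|\leq2R_j$ within distance $\sigma(x_j)/2$ of $x_j$.

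Suppose that $\sigma(x_j)R_j\to\infty$ along a subsequence. We may assume that $x_j$ converges and that $g$ is Euclidean at the limit point. Dilate the coordinates by $R_j$ about $x_j$. On each fixed ball the rescaled maps have bounded gradient, and the right side of \eqref{local} tends to zero. By the $W^{2,p}$ estimates, applied up to the boundary in the second case, a subsequence converges in $C^1_{\loc}$. The limit $h$ is defined either on $\mathbb C^n$, or on a closed half-space with $h=1$ on the boundary. Both $h$ and $h^{-1}$ are bounded, and $dh(0)\neq0$. The limit solves the first equation below, so it is smooth, and the second equation follows from the first:
\[
\sum_a\pa_a\pa_{\bar a}h=\sum_a(\pa_ah)^*h^{-1}\pa_ah\geq0,\qquad
\sum_a\pa_a\pa_{\bar a}(h^{-1})=\sum_ah^{-1}(\pa_ah)h^{-1}(\pa_ah)^*h^{-1}\geq0.
\]
Thus $\langle h^{\pm1}v,v\rangle$ is bounded and subharmonic for each $v\in\mathbb C^r$.

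On a half-space, the maximum principle for bounded subharmonic functions gives $h\leq1$ and $h^{-1}\leq1$, so $h=1$. On $\mathbb C^n$, the averages of $h$ over balls of radius $R$ increase to a matrix $h_\infty$ as $R\to\infty$. This matrix is independent of the center because $h$ is bounded, and so $h\leq h_\infty$ everywhere. Consequently the averages of $|h_\infty-h|\leq\tr(h_\infty-h)$ tend to zero, and those of $h^{-1}$ tend to $h_\infty^{-1}$. Subharmonicity now gives $h^{-1}\leq h_\infty^{-1}$, so $h=h_\infty$. Both cases contradict $dh(0)\neq0$.
\end{proof}

\begin{remark}\label{boot}
For the equations considered below, $\Lambda F_H$ is a smooth function of the point, of $h$, and of a parameter in a compact interval. A bound on $|\log h|$ therefore gives a $C^1$ bound by Lemma \ref{grad}. The $W^{2,p}$ and Schauder estimates for \eqref{local} then bound all derivatives, in the interior or up to the boundary respectively.
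\end{remark}

For the third lemma, fix concentric coordinate balls $B\Subset B'\Subset X$ with radii in the ratio $1:2$.

\begin{lemma}\label{mean}
There is $\psi\in C^\infty(M)$ with $L\psi\geq1$ on $X\setminus B$. Moreover, let $\Omega\supset B'$ be a domain, and let $0\leq u\in C^\infty(\Omega)$ satisfy $u|_{\pa\Omega}=0$ and $Lu\geq-A$ for a constant $A\geq0$. Then
\[
\sup_\Omega u\leq C\Big(1+\int_\Omega u\Big),
\]
where $C$ depends on $A$ but not on $u$ or $\Omega$.
\end{lemma}

\begin{proof}
Take a Morse function $f\geq0$ on $M$. Since $M$ is connected, we can move its finitely many critical points into $B$ by a diffeomorphism. As $g$ is equivalent to a metric on $M$, the function $Lf$ is bounded and $|\pa f|$ has a positive lower bound on $X\setminus B$. So for large $\lambda$, the function $\psi=e^{\lambda f}$ satisfies $L\psi=e^{\lambda f}(\lambda^2|\pa f|^2+\lambda Lf)\geq1$ there.

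The function $u+(A+1)\psi$ therefore attains its maximum in $B\cup\pa\Omega$. Hence $\sup_\Omega u\leq\sup_Bu+(A+1)\osc\psi$. On the fixed ball $B'$, the local maximum principle \cite[Theorem 9.20]{GT} gives $\sup_Bu\leq C(A+\int_{B'}u)$.
\end{proof}

\section{Solvability of Hermitian-Einstein equations}
In this section we assume \eqref{sign}. We put $A=\sqrt r\sup_X|\Phi_K|$, so that $|\tr(q_t\Phi_K)|\leq A$.

\begin{proposition}\label{dirichlet}
For every domain $\Omega$ and every $\epsilon>0$, there is a smooth metric $H=Kh$ over $\Omega$ with
\begin{equation}\label{DP}
\Phi_H+\epsilon\log h=0,\qquad\det h=1,\qquad h|_{\pa\Omega}=1.
\end{equation}
Every solution satisfies $\nu\leq A/\epsilon+r\log2$ and, for all $t\geq1$,
\begin{equation}\label{energy}
\int_\Omega\big(|\beta_t|^2+\epsilon u_t\big)\leq\int_\Omega\tr(q_t\Phi_K)\leq A\vol(X).
\end{equation}
\end{proposition}

\begin{proof}
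We begin with the estimates. At an interior maximum of $u_1$, \eqref{main} gives $\epsilon u_1\leq A$. Since $u_1=0$ on $\pa\Omega$, the bound on $\nu$ follows from \eqref{size}. At points of $\pa\Omega$ the endomorphism $q_t$ is scalar, so \eqref{du} shows that $du_t$ vanishes there, as does $u_t$. Integrating by parts twice, we obtain
\[
\int_\Omega\I\pa\db u_t\wedge\omega^{n-1}=-\int_\Omega u_t\,\I\db\pa\omega^{n-1}\leq0.
\]
Thus \eqref{energy} follows by integrating \eqref{main}. This is the only use of \eqref{sign}.

For existence, put $K_\tau=Ke^{\tau\Phi_K/\epsilon}$ for $\tau\in[0,1]$, so that $\det K_\tau=\det K$. Consider
\begin{equation}\label{path}
G_\tau(H):=\Phi_H+\epsilon\log(K_\tau^{-1}H)=0,\qquad\det H=\det K,\qquad H|_{\pa\Omega}=K|_{\pa\Omega}.
\end{equation}
For $\tau=1$ this is solved by $H=K$, and for $\tau=0$ it is \eqref{DP}. We show that the set of $\tau$ for which it has a smooth solution is closed and open.

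Apply Lemma \ref{key} with $K_\tau$ in place of $K$. The corresponding function $u_1$ is bounded uniformly in $\tau$, both on $\pa\Omega$ and at an interior maximum. So $|\log h|$ is uniformly bounded, and closedness follows from Remark \ref{boot}.

Now let $H$ solve \eqref{path}. The map $\xi\mapsto e^{\xi/2}G_\tau(He^\xi)e^{-\xi/2}$ sends trace-free $H$-self-adjoint sections of class $C^{2,\alpha}$ vanishing on $\pa\Omega$ to trace-free $H$-self-adjoint sections of class $C^\alpha$. Its derivative at $0$ is
\[
P\xi=\I\Lambda\db_E\pa_H\xi+\epsilon T\xi,\qquad T\xi=\frac{d}{ds}\Big|_{s=0}\log(K_\tau^{-1}He^{s\xi}).
\]
In an $H$-unitary eigenbasis of $K_\tau^{-1}H$ with eigenvalues $\lambda_a$, we have $(T\xi)_{ab}=c_{ab}\xi_{ab}$. Here $c_{ab}=\lambda_a\frac{\log\lambda_a-\log\lambda_b}{\lambda_a-\lambda_b}>0$, read as $1$ when $\lambda_a=\lambda_b$. If $P\xi=0$, then
\[
\tfrac12L\tr(\xi^2)=|\pa_H\xi|_H^2+\epsilon\sum_{a,b}c_{ab}|\xi_{ab}|^2.
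\]
So $\tr(\xi^2)$ has no positive maximum, and $\xi=0$. Up to lower order terms $P$ is a multiple of the connection Laplacian, so its Dirichlet problem has index zero. Hence $P$ is invertible. Openness follows from the implicit function theorem and elliptic regularity.
\end{proof}

We now show that large solutions destabilize the bundle.

\begin{proposition}\label{destab}
There is $c>0$ with the following property. Let $h_j$ solve \eqref{DP} with parameters $\epsilon_j>0$ on domains $\Omega_j\supset B'$, and suppose $N_j:=\sup_{\Omega_j}\nu_j\to\infty$. Then there is a saturated subsheaf $\mathcal S$ with $0<\rank\mathcal S<r$ and
\[
\delta(\mathcal S)\geq c\,\liminf_{j\to\infty}\epsilon_jN_j\geq0.
\]
\end{proposition}

\begin{proof}
Extend $h_j$ by the identity to a locally Lipschitz section over $X$. Outside $\Omega_j$ the quantities $u_t$, $\beta_t$ and $\tr(q_t\Phi_K)$ vanish, so the integrals in \eqref{energy} may be taken over $X$.

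\emph{Step 1: the choice of $t$.} For every $\lambda>0$ we have $\int_0^\infty\frac{t\lambda}{(t+\lambda)^2}\frac{dt}t=1$. Hence $\int_1^\infty\tr(q_t-q_t^2)\frac{dt}t\leq r$ at each point. By Fubini's theorem there is $t_j$ with $\log t_j\in[N_j/4,N_j/2]$ such that
\begin{equation}\label{gap}
\int_X\tr(q_j-q_j^2)\leq\frac{4r\vol(X)}{N_j}\longrightarrow0.
\end{equation}
Here and below $u_j,q_j,\beta_j$ are formed from $h_j$ and $t_j$. By \eqref{size} we have $\sup u_j\geq N_j/2-r\log2$, and by \eqref{main} we have $Lu_j\geq-A$ on $\Omega_j$. Lemma \ref{mean} gives $c>0$, independent of the sequence, such that for large $j$
\begin{equation}\label{mass}
\int_Xu_j\geq cN_j.
\end{equation}
Inserting this in \eqref{energy}, we get
\begin{equation}\label{degree}
c\,\epsilon_jN_j\leq\int_X\big(\tr(q_j\Phi_K)-|\db_Eq_j|^2\big).
\end{equation}

\emph{Step 2: the limit.} By \eqref{energy}, $\beta_j$ is bounded in $L^2(X)$, and hence so is $D_Kq_j$. Recall that $0<q_j<1$. By Rellich's theorem and dominated convergence, along a subsequence $q_j\to\pi$ almost everywhere and in $L^2(X)$, while $\db_Eq_j\to\db_E\pi$ weakly in $L^2(X)$. Clearly $\pi=\pi^*$, and \eqref{gap} gives $\pi^2=\pi$. Moreover
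\[
|(1-q_j)\db_Eq_j|=\big|(1-q_j)q_j^{\frac12}\,\beta_j^*\,(1-q_j)^{\frac12}\big|\leq\big(\tr(q_j-q_j^2)\big)^{\frac12}|\beta_j|.
\]
The right side tends to zero in $L^1(X)$ by \eqref{gap} and the Cauchy-Schwarz inequality. So $(1-\pi)\db_E\pi=0$, and by Theorem \ref{UYreg}, $\pi$ is the projection onto a saturated subsheaf $\mathcal S$. The lower bound for $\delta(\mathcal S)$ follows from \eqref{degree} and weak lower semicontinuity of the $L^2$ norm.

\emph{Step 3: the rank.} Outside $\Omega_j$ the function $\tr q_j$ equals $rt_j/(t_j+1)$. Extended by this constant, these functions are bounded in $W^{1,2}(M)$. Their limit is $\tr\pi$ on $X$ and $r$ on $\Sigma$. It is an integer-valued element of $W^{1,2}(M)$, hence a constant $k$. Thus $\mathcal S$ has rank $k$ on every component of $X$.

Since $\det h_j=1$, at each point some eigenvalue of $h_j$ is at most $1$. So $\tr q_j\geq\frac12$ and $k>0$. If $k=r$, then $q_j\to1$ and $0\leq u_j\leq-\log\det q_j\to0$ almost everywhere. As $u_j/N_j\leq r$ by \eqref{size}, dominated convergence contradicts \eqref{mass}. Hence $k<r$.
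\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm1}}}]
Exhaust $X$ by domains $\Omega_j\supset B'$, and let $h_j$ solve \eqref{DP} on $\Omega_j$ with $\epsilon=1/j$. By stability and Proposition \ref{destab}, there is $N$ with $\nu_j\leq N$ for all $j$. Since $\db_Eh=-(1+h)(\db_Eq_1)(1+h)$, the case $t=1$ of \eqref{energy} gives
\begin{equation}\label{L2}
\int_{\Omega_j}|\db_Eh_j|^2\leq(1+e^N)^4A\vol(X).
\end{equation}
By Remark \ref{boot}, a subsequence of $Kh_j$ converges in $C^\infty_{\loc}(X)$ to a metric $H=Kh$ with $\Phi_H=0$, $\det h=1$ and $\nu\leq N$. Fatou's lemma and \eqref{L2} give $|\db_Eh|\in L^2(X)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm2}}}]
With the same exhaustion, let $h_{\epsilon,j}$ solve \eqref{DP} on $\Omega_j$, and put $N(\epsilon)=\sup_j\sup_{\Omega_j}\nu_{\epsilon,j}$. This is finite by Proposition \ref{dirichlet}. Letting $j\to\infty$ with $\epsilon$ fixed, we obtain as above a metric $H_\epsilon=Kh_\epsilon$ on $X$, compatible with $K$, such that
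\[
|\Phi_{H_\epsilon}|_{H_\epsilon}=\epsilon|\log h_\epsilon|\leq2r\epsilon N(\epsilon).
\]
Suppose $\epsilon_iN(\epsilon_i)>b>0$ for a sequence $\epsilon_i\to0$. Choose $j_i$ with $\epsilon_i\sup\nu_{\epsilon_i,j_i}>b$. Proposition \ref{destab} then gives a subsheaf with $\delta(\mathcal S)\geq cb>0$, contrary to semi-stability. So $\epsilon N(\epsilon)\to0$, and $\{H_\epsilon\}$ is an AHE structure.
\end{proof}

\section{Non-solvability under the opposite sign condition}
We use one classical extension result: a meromorphic function on a connected open tube $U+\I\,\mathbb R^2\subset\mathbb C^2$ extends meromorphically to the convex hull of the tube. Indeed, the convex hull is the envelope of holomorphy \cite{Bo}, and meromorphic functions extend to that envelope \cite{KS}.

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{counter}}}]
We construct a stable bundle with $\Lambda F_K$ bounded which has no compatible AHE structure, and in particular no compatible HE metric.

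\emph{The manifold.} Let $Y$ be a real $2\times2$ matrix with algebraically independent entries, and let
\[
M=\mathbb C^2/\big(\I\,\mathbb Z^2+(1+\I\,Y)\mathbb Z^2\big).
\]
Up to sign, the six periods of $dz_1\wedge dz_2$ have real parts $1$, the four entries of $Y$, and $\det Y-1$. These are linearly independent over $\mathbb Q$. A compact curve in $M$ would thus be homologous to zero, which is impossible in a K\"ahler manifold. So $M$ contains no curves.

The real part $x=\mathrm{Re}\,z$ maps $M$ to $\mathbb R^2/\mathbb Z^2$. Let $\rho$ be the distance from $x$ to $0$, and put $\Sigma=\{\rho=0\}$. Then $X=M\setminus\Sigma$ is connected.

\emph{The base metric.} Choose a smooth nonincreasing function $m(\rho)$ with $m=2$ for $\rho\leq\frac18$ and $m=1$ for $\rho\geq\frac14$. Let $\omega=\I\sum g_{ab}(x)\,dz_a\wedge d\bar z_b$, where $(g_{ab})$ is real and symmetric, is the identity for $\rho\geq\frac14$, and is given for $0<\rho<\frac12$ in polar coordinates by
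\[
\textstyle\sum g_{ab}\,dx_adx_b=m(\rho)\,d\rho^2+\rho^2d\theta^2.
\]
This metric lies between the flat metric and twice the flat metric, and $\det(g_{ab})=m$. For $0<\rho<\frac12$ and $f=f(\rho)$ we compute
\begin{gather*}
\I\pa\db\omega=\frac{\pa_{x_1}^2g_{22}+\pa_{x_2}^2g_{11}-2\pa_{x_1}\pa_{x_2}g_{12}}{4m}\dvol_g=-\frac{m'}{4m\rho}\dvol_g,\\
Lf=\frac14\Big(\frac{f''}m+\frac{f'}\rho\Big).
\end{gather*}
So $\I\pa\db\omega$ is nonnegative and not identically zero. Also $L(1/\rho)\geq0$ in this range, with equality for $\rho\leq\frac18$.

Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,5]$ and $\kappa'=1$ on $[6,\infty)$. Put $v=\kappa(1/\rho)\in C^\infty(X)$. Then $v\to+\infty$ at $\Sigma$, $Lv\geq0$ on $X$, and $Lv=0$ near $\Sigma$. Where $\kappa''(1/\rho)>0$ we have $Lv>0$, and we take the ball $B$ of Lemma \ref{mean} with closure in this region. For $\chi_0\in C_c^\infty(\{0<\rho<\frac14\})$ we have $\int_XL\chi_0=\int_X\chi_0\I\pa\db\omega$. We can therefore choose $\chi_0$ so that $\varphi=v-\chi_0$ satisfies $\int_XL\varphi<0$.

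\emph{The bundle.} Let $\chi(\rho)$ be a cut-off function equal to $1$ for $\rho\leq\frac14$ and supported in $\{\rho<\frac12\}$. The form $\gamma=d\bar z_1-2\db(\chi x_1)$ on $M$ is $\db$-closed, is not $\db$-exact, and vanishes for $\rho\leq\frac14$. Let $E$ be the bundle on $M$ with a smooth frame $e_1,e_2$ such that $\db_Ee_1=0$ and $\db_Ee_2=\gamma e_1$. Over $X$ define $K$ by
\[
e_1\perp e_2,\qquad|e_1|^2=e^{-\varphi},\qquad|e_2|^2=e^{\varphi}.
\]
Then $\tr F_K=0$, and near $\Sigma$ we have $\I\Lambda F_K=\mathrm{diag}(L\varphi,-L\varphi)=0$. So $\Lambda F_K$ is bounded. The subbundle $\mathcal S=\mathcal Oe_1$ has $\delta(\mathcal S)=\deg(\mathcal S,K)=\int_XL\varphi<0$.

Any other saturated subsheaf of rank one over $X$ is generically spanned by a meromorphic section of the form $e_2+fe_1$. On $\{0<\rho<\frac14\}$ the frame is holomorphic, so $f$ is meromorphic there. Its lift to the tube $\{0<|x|<\frac14\}+\I\,\mathbb R^2$ extends across $x=0$, and the extension is periodic by the identity theorem. Thus $e_2+fe_1$ is meromorphic on $M$. Since $M$ has no curves, it is holomorphic. This means $\gamma=-\db f$, a contradiction. Hence $(E,\db_E,K)$ is stable on $X$.

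\emph{Non-existence.} Let $\psi$ be given by Lemma \ref{mean}. For small $\eta>0$, the function $\zeta=v/2+\eta\psi$ satisfies $L\zeta\geq c_0$ on all of $X$, for some $c_0>0$. Let $H$ be any metric compatible with $K$, and put $w=\log|e_1|^2_H$. Since $e_1$ is holomorphic and $\tr F_H=0$, the curvature formula for the subbundle $\mathcal S$ gives $Lw\geq-|\Phi_H|_H$. Also $w\leq-v+C$, so $w+\zeta\to-\infty$ at $\Sigma$. Hence $w+\zeta$ attains its maximum in $X$, and at that point
\[
0\geq L(w+\zeta)\geq c_0-|\Phi_H|_H.
\]
So $\sup_X|\Phi_H|_H\geq c_0$ for every metric $H$ compatible with $K$.
\end{proof}

\end{document}
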